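\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\Ga{\Gamma} \def\Si{\Sigma}
\def\la{\langle} \def\ra{\rangle} \def\F{\mathbb{F}}
\def\Aut{{\rm Aut}} \def\Out{{\rm Out}} \def\lcm{{\rm lcm}}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\SL{{\rm SL}} \def\GL{{\rm GL}}
\def\AGL{{\rm AGL}} \def\PSU{{\rm PSU}} \def\Sp{{\rm Sp}} \def\Sz{{\rm Sz}} \def\PG{{\rm PG}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Orders of regular graphs that are edge-transitive\\ but not vertex-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular graph is called semisymmetric if its automorphism group is transitive on edges but not on vertices. Such a graph has even order $2n$, and in 1967 Folkman asked which orders occur. We answer this question: a semisymmetric graph of order $2n$ exists if and only if $n$ is divisible by $91$, $1463$, $1891$ or a member of one of six explicit families. The main step is to prove that, for every other odd square-free $n$, a flag-transitive incidence structure without repeated points or blocks is self-dual whenever its numbers of points and blocks divide $n$. It follows that the number of $n\le x$ for which no semisymmetric graph of order $2n$ exists is asymptotic to $e^{-\gamma}x/\log\log\log x$.
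\end{abstract}

\section{Introduction}

Informally, a graph is edge-transitive if its edges cannot be told apart, and symmetric if this remains so when each edge is given a direction. A basic question about symmetric graphs is when the first property forces the second. The regular graphs for which it does not even force vertex-transitivity were first studied by Folkman \cite{Folkman}, who asked which orders they can have. In this paper we determine all these orders.

A finite regular graph $\Ga$ is \emph{semisymmetric} if $\Aut(\Ga)$ is transitive on its edges but not on its vertices. In this case there are two orbits on vertices, of the same size $n$, and they form a bipartition. Folkman proved that $n\ge10$ and that $n$ is neither a prime nor the square of a prime. He constructed examples for all even $n\ge10$ and for several families of odd $n$, and posed the general problem in \cite[Section 4]{Folkman}. Ivanov \cite{Ivanov} showed that $n\ne15$, and Du and Xu \cite{DuXu} settled the case where $n$ is a product of two distinct primes. An account of Folkman's questions can be found in \cite{CV}. As far as we know, non-existence has not previously been proved for any family of integers with unboundedly many prime factors.

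We write $\gauss{d}{k}$ for the number of $k$-dimensional subspaces of $\F_q^d$. By a \emph{classical geometry} we mean one of the following, ordered by inclusion: the nonempty proper subsets of a finite set; the nonzero proper subspaces of a finite vector space; or the nonzero totally singular subspaces of a finite vector space with a nondegenerate alternating, hermitian or quadratic form. The number of its elements of size or dimension $k$ is denoted by $N_k$.

\begin{theorem}
\label{thm:main}
There exists a semisymmetric graph of order $2n$ if and only if $n$ is divisible by one of the numbers $m$ in Table \ref{tab:m}. In this case there exists a connected one.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|l}
\hline
 & $m$ & Conditions & Details\\ \hline
(a) & $a^2c$ & $a,c\ge2$ and $m\ne8$ & L\ref{lem:families}\\
(b) & $p\ell$ & $p,\ell$ primes, $\ell\mid p-1$ and $m\ne6$ & L\ref{lem:families}\\
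(c) & $\lcm(N_j,N_k)$ & $N_j\ne N_k$, both positive, in one classical geometry & L\ref{lem:families}\\
(d) & $\gauss{d}{k}\gauss{d-k}{k}$ & $q$ a prime power and $1\le k<d/2$ & L\ref{lem:families}\\
(e) & $3\binom c4$ & $c\ge9$ & L\ref{lem:families}\\
(f) & $\binom v2$ & $v=(p^d-1)/(p-1)$, $p\ge5$ a prime and $d\ge3$ & L\ref{lem:families}\\
(g) & $91$, $1463$, $1891$ & & L\ref{lem:sporadic}\\ \hline
\end{tabular}
\caption{Theorem \ref{thm:main}. Here L stands for Lemma.}
\label{tab:m}
\end{table}

The constructions behind Table \ref{tab:m} are short, and several are known. In particular, row (b) and part of row (a) are in \cite{Folkman}, and all products of two distinct primes are covered by \cite{DuXu}. The substance of Theorem \ref{thm:main} is that nothing else occurs.

To explain the proof, define a \emph{bigraph} to be a bipartite graph $\Si$ with specified parts $U,W$ and no isolated vertices. It is \emph{flag-transitive} if the group $\Aut^+(\Si)$ of automorphisms preserving both parts is transitive on edges. Two distinct vertices are \emph{twins} if they have the same neighbourhood. Thus a twin-free flag-transitive bigraph is the incidence graph of a flag-transitive $1$-design without repeated points or blocks. Call $n$ \emph{plain} if it is odd and square-free and has no divisor in Table \ref{tab:m}.

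\begin{theorem}
\label{thm:structure}
Let $n$ be plain, and let $\Si$ be a connected twin-free flag-transitive bigraph whose parts have sizes dividing $n$. Then $\Aut^+(\Si)$ has a normal subgroup $C\times T_1\times\dots\times T_s$ which is transitive on both parts, where $C$ is cyclic, $s\ge0$, and each $T_i$ is a simple group from Table \ref{tab:T}. Moreover, $\Si$ is symmetric.
\end{theorem}

Theorem \ref{thm:main} also tells us how many orders are missing. Here $\gamma$ is Euler's constant.

\begin{corollary}
\label{cor:count}
The number of integers $n\le x$ for which there is no semisymmetric graph of order $2n$ is $(e^{-\gamma}+o(1))\,x/\log\log\log x$.
\end{corollary}

We study $\Si$ through a quotient and the bipartite graphs between two blocks. This is the approach of Gardiner and Praeger \cite{GP}. Fang, Fang, Xia and Zhou \cite{FFXZ} carried it out for symmetric graphs with exactly one edge between any two blocks, by analysing subgroups of point stabilizers in $2$-transitive groups. Here the quotient is controlled by a product of simple groups, and the corresponding task is to analyse their subgroups of odd square-free index. The reduction to twin-free graphs is standard (see \cite{CV,Wilson}). Arguments on normal subgroups similar to Lemma \ref{lem:fitting} appear in \cite{DMMN,LLW}. The automorphism that interchanges the two parts extends Folkman's use of inversion in an abelian group, in the manner of Gelfand's trick for double cosets.

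\section{Preliminaries}

\subsection{Notation and terminology}

All groups and graphs are finite. We write $\Si(\a)$ for the neighbourhood of a vertex $\a$, and $G_\a$ and $\a^G$ for its stabilizer and orbit under a group $G$. The dihedral group of order $k$ is $D_k$. The Fitting subgroup, the layer and the generalized Fitting subgroup of $G$ are $F(G)$, $E(G)$ and $F^*(G)$. Recall that $C_G(F^*(G))\le F^*(G)$. The subgroup generated by the $p$-elements of $G$ is $O^{p'}(G)$. Facts about small simple groups are taken from \cite{Atlas}, and we use Dickson's list of subgroups of $\PGL(2,q)$ freely.

A number is of \emph{type} (a), (b), \dots\ if it occurs in that row of Table \ref{tab:m}. A plain number $n$ is coprime to $p-1$ for each of its prime divisors $p$, since it has no divisor of type (b).

\subsection{Twin-free bigraphs}

\begin{lemma}
\label{lem:blowup}
There is a semisymmetric graph of order $2n$ if and only if there is a twin-free flag-transitive bigraph which is not vertex-transitive and whose parts have sizes dividing $n$. Both graphs can then be chosen connected.
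\end{lemma}

\begin{proof}
Given such a bigraph, pass to a component $\Si$, with parts $U,W$. Replace each vertex of $U$ by $n/|U|$ twins and each vertex of $W$ by $n/|W|$ twins. The resulting graph is connected and edge-transitive, and it is regular because its parts have equal size. Its automorphisms permute the twin classes and induce automorphisms of $\Si$. So it is not vertex-transitive.

Conversely, take a component of a semisymmetric graph of order $2n$ and identify twins. This gives a twin-free flag-transitive bigraph whose parts have sizes dividing $n$. If it were vertex-transitive, then all twin classes would have the same size, and the original graph would be vertex-transitive.
\end{proof}

In the next two lemmas, $\Si$ is a connected twin-free flag-transitive bigraph, $G=\Aut^+(\Si)$, and $\{\a,\b\}$ is an edge with $\a\in U$. Then $G=\la G_\a,G_\b\ra$. All statements remain true with $\a$ and $\b$ interchanged.

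\begin{lemma}
\label{lem:twin}
If $\a\in B\subseteq\Si(\b)$ and $B$ is $G_\a$-invariant, then $B=\{\a\}$. In particular, a subgroup of $G_\b$ normalized by $G_\a$ fixes $\a$.
\end{lemma}

\begin{proof}
Since $G_\a$ is transitive on $\Si(\a)$, every neighbour of $\a$ is adjacent to all vertices of $B$. These vertices have the same valency as $\a$, so they have the same neighbourhood. For the last statement, let $B$ be the orbit of $\a$ under the subgroup.
\end{proof}

It follows that a nontrivial normal subgroup of $G$ fixes no vertex.

\begin{lemma}
\label{lem:fitting}
Suppose that $|U|$ and $|W|$ divide a square-free number $n$. Then $F^*(G)=C\times T_1\times\dots\times T_s$, where $C$ is cyclic and semiregular on both parts, and each $T_i$ is a nonabelian simple normal subgroup of $G$.
\end{lemma}

\begin{proof}
The length of any orbit of a subnormal subgroup of $G$ divides $n$. Suppose $P=O_p(G)\ne1$. All $P$-orbits have length $p$, so $P_\a$ and $P_\b$ have index $p$ in $P$. If $P_\a\ne P_\b$, then $\a^P=\a^{P_\b}\subseteq\Si(\b)$, contrary to Lemma \ref{lem:twin}. Hence $P_\a=P_\b$ is normal in $G$, and so is trivial. Thus $C=F(G)$ is cyclic and semiregular.

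Let $E=E(G)$. Suppose that $Z(E)$ contains a subgroup $P$ of prime order $p$. Then $P$ is semiregular on $\a^E$, with $t$ orbits, and $p\nmid t$. The group $E$ acts on $\a^E$ as a subgroup of $P\wr S_t$. Multiplying the $t$ coordinates gives a homomorphism $E\to P$ which is nontrivial on $P$. This is impossible as $E$ is perfect. So $E=T_1\times\dots\times T_s$ with each $T_i$ simple.

Let $m_i$ be the index in $T_i$ of the projection of $E_\a$. The product of the $m_i$ divides $|\a^E|$, so they are pairwise coprime. Suppose that $T_i$ moves $\a$. If $m_i=1$, then $T_i$ centralizes a group transitive on $\a^E$. It is then semiregular on $\a^E$, which is impossible as $4$ divides $|T_i|$. So $m_i>1$, and therefore $G_\a$ normalizes $T_i$. By Lemma \ref{lem:twin}, $T_i$ also moves $\b$, and so $G_\b$ normalizes $T_i$ as well. Hence $T_i\unlhd G$. Every factor has a conjugate moving $\a$ or $\b$, so every factor is normal.
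\end{proof}

\subsection{Preliminary results}

\begin{lemma}
\label{lem:super}
A transitive supersolvable group $J$ whose degree divides a plain number $n$ has a regular cyclic normal subgroup of index coprime to $n$.
\end{lemma}

\begin{proof}
The orbits of a nontrivial $O_p(J)$ have length $p$. So $F(J)$ is abelian and its prime divisors divide $n$. Since $J$ is supersolvable, the exponent of $J/F(J)$ divides the product of the numbers $p-1$ over these primes $p$. Hence $|J:F(J)|$ is coprime to $n$. Thus $F(J)$ is transitive. Being abelian of square-free degree, it is regular and cyclic.
\end{proof}

The next result is the odd degree part of the classification of primitive groups of square-free degree by Li and Seress \cite{LiSeress} (see also \cite{LiebeckSaxl}). It depends on the classification of finite simple groups. We regard $A_5$, $A_6$, $A_8$ and $\PSL(2,7)$ as $\PSL(2,4)$, $\PSL(2,9)$, $\PSL(4,2)$ and $\PSL(3,2)$, respectively.

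\begin{lemma}
\label{lem:LS}
Let $P$ be a maximal subgroup of odd square-free index in a nonabelian simple group $T$. Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $T=A_c$ with $c=7$ or $c\ge9$, and $P$ is the stabilizer of a $k$-subset, $1\le k<c/2$;
\item[\rm(ii)] $P$ is parabolic, and either $T$ is of Lie type in characteristic $2$, or $T=\PSL(d,q)$ with $d\ge3$ and $q$ odd;
\item[\rm(iii)] $T=\PSL(2,p)$ with $p\ge11$ prime and $P\cong D_{p\pm1}$, $A_4$, $S_4$ or $A_5$; or $T=\PSL(2,p^2)$ with $p$ an odd prime and $P\cong\PGL(2,p)$;
\item[\rm(iv)] $T$ and $|T:P|$ are among the following: $A_7$ $(15)$; $M_{11}$ $(11,55,165)$; $M_{22}$ $(77,231)$; $M_{23}$ $(23,253,1771)$; $M_{24}$ $(759,1771,3795)$; $J_1$ $(1045,1463)$.
\end{itemize}
\end{lemma}

We also use the following entries from the list of primitive groups of degree less than $2500$ \cite{RD}. A primitive group of degree $1463$ is $J_1$, $A_{1463}$ or $S_{1463}$. A primitive group of degree $1891$ has socle $\PSL(2,61)$, $A_{62}$ or $A_{1891}$.

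\subsection{Methodology}

In Section \ref{sec:constructions} we construct, for each $m$ in Table \ref{tab:m}, a bigraph as in Lemma \ref{lem:blowup}. The rest of the paper concerns plain numbers. In Section \ref{sec:simple} we determine how a simple factor $T_i$ can act, and find an automorphism of $T_i$ that reverses a given edge. In Section \ref{sec:general} we show that the subgraph between two adjacent blocks is governed by the cyclic group $C$. This allows the automorphisms of the factors to be combined.

\section{Constructions}
\label{sec:constructions}

\begin{lemma}
\label{lem:families}
If $m$ is of one of the types (a)--(f), then there is a twin-free flag-transitive bigraph whose parts have different sizes, both dividing $m$.
\end{lemma}

\begin{proof}
Twin classes form an invariant partition. So a part on which the group is primitive contains no twins, unless the bigraph is complete.

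(a) Take the vertex-edge incidence graph of $K_{a,a}$ if $c=2$. If $c\ge3$, take that of the graph obtained from a $c$-cycle by replacing each vertex by $a$ twins. The parts have sizes $2a,a^2$ or $ac,a^2c$, respectively.

(b) Let $K$ be the subgroup of index $\ell$ in $\F_p^\times$. Since $m\ne6$, we have $|K|>1$, so the elements of each coset of $K$ sum to $0$. Hence there are exactly $p\ell$ sets $aK+b$ with $a\in\F_p^\times$ and $b\in\F_p$. The group $\AGL(1,p)$ is flag-transitive on the incidence graph of these sets and the points of $\F_p$.

(c) Take the incidence graph of the elements of size or dimension $j$ and $k$, where $j<k$. It is flag-transitive, by Witt's theorem when a form is present. Each $k$-element is generated by the $j$-elements it contains, and each $j$-element is the intersection of the $k$-elements containing it. So there are no twins.

(d) Let $U$ be the set of $k$-subspaces of $\F_q^d$. Let $W$ be the set of pairs $(x,y)$ of subspaces with $x\in U$, $x<y$ and $\dim y=d-k$. Join $(x,y)$ to each $x'\in U$ with $x'<y$ and $\dim(x\cap x')=k-1$. The group $\GL(d,q)$ is flag-transitive, and primitive on $U$. The neighbours of $(x,y)$ span $y$, but their set is not invariant under the stabilizer of $y$. The stabilizer of $(x,y)$ is maximal in that of $y$, so it is the full stabilizer of this set. Hence $W$ contains no twins.

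(e) Let $U$ be the set of $4$-subsets of a $c$-set, and $W$ the set of unordered pairs $\{e,f\}$ of disjoint $2$-subsets. Join $\{e,f\}$ to the $4$-subsets meeting $e\cup f$ exactly in $e$ or exactly in $f$. The group $S_c$ is flag-transitive, and primitive on $U$. A point lies in $\binom{c-4}{2}$ neighbours of $\{e,f\}$ if it belongs to $e\cup f$, and in $2(c-5)$ otherwise. These numbers differ as $c\ge9$. So the neighbourhood determines $e\cup f$, and hence $\{e,f\}$.

(f) Let $U$ be the set of lines of $\PG(d-1,p)$, and $W$ the set of unordered pairs of distinct points. Join a pair to the lines containing exactly one of its points. Then $\PGL(d,p)$ is flag-transitive, and primitive on $U$. The two points of a pair are the only points lying on more than two of its neighbours. Finally, $m=|W|=\binom{p+1}{2}|U|$.
\end{proof}

\begin{lemma}
\label{lem:sporadic}
For $m=91$, $1463$ and $1891$ there is a twin-free flag-transitive bigraph which has parts of size $m$ and is not vertex-transitive.
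\end{lemma}

\begin{proof}
For $m=91$ take the biprimitive cubic semisymmetric graph of order $182$ of Iofinova and Ivanov \cite{II}.

For $m=1891$, choose maximal subgroups $A_5$ and $D_{60}$ of $T=\PSL(2,61)$ with a common Sylow $2$-subgroup. Join a right coset of one to a right coset of the other when they intersect. This bigraph $\Si$ is connected, twin-free and flag-transitive, and its valency divides $15$. So no prime greater than $15$ divides the order of a vertex stabilizer. The group $\Aut^+(\Si)$ is faithful and primitive on each part, so its socle is $T$. As $A_5\not\cong D_{60}$, no automorphism interchanges the parts.

For $m=1463$, consider $J_1$ in its primitive action of this degree. The degrees of the irreducible characters of $J_1$ sum to $1464$. The permutation character contains the trivial character, so it cannot be multiplicity-free. Hence some orbital $O$ is not self-paired. Take two copies of the point set, and join $u$ in the first to $w$ in the second when $(u,w)\in O$. This bigraph $\Si$ is twin-free, and its valency lies strictly between $1$ and $1462$. Thus $\Aut^+(\Si)$ does not contain $A_{1463}$, and so equals $J_1$. Since $\Out(J_1)=1$, an automorphism interchanging the parts could be chosen to centralize $J_1$. It would then interchange the two copies of each point, and $O$ would be self-paired.
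\end{proof}

\section{Simple normal subgroups}
\label{sec:simple}

Throughout this section $n$ is plain.

\begin{lemma}
\label{lem:subgroups}
Let $T$ be a nonabelian simple group and $H$ a proper subgroup whose index divides $n$. Then, up to an automorphism of $T$, the pair $(T,H)$ is as in Table \ref{tab:T}, where $P$ is a maximal subgroup containing $H$. If $H'$ is another such subgroup of $T$, with corresponding maximal subgroup $P'$, then $P$ and $P'$ are conjugate in $\Aut(T)$.
\end{lemma}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{6.6cm}|p{6.8cm}}
\hline
 & $T$ & $H$ and $P$\\ \hline
(A) & $A_c$, where $c=7$ or $c\ge9$ & $H=P$ is the stabilizer of a $k$-subset, $k<c/2$\\ \hline
(B) & $\PSL(d,q)$, with $d\ge3$ if $q$ is odd; or $q$ is even and $T=\Sz(q)$, $\PSU(d,q)$, $\Sp(2d,q)$, or $\Omega^\pm(2d,q)\ne\Omega^+(8,q)$ with $d\ge4$ & $P$ is parabolic, $O^{p'}(P)\le H\le P$ where $p$ is the characteristic, and $P/H$ is cyclic of order dividing $q-1$\\ \hline
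(C) & $\PSL(d,p)$, where $p=3$ or $5$ & $P$ is the stabilizer of a $2$-space, and $H$ is the preimage of the subgroup $D_8$ or $S_4$ of index $p$ in $\PGL(2,p)$\\ \hline
(D) & $\PSL(2,p)$; $\PSL(2,p^2)$ ($p$ an odd prime) & $H=P\cong D_{p-1}$; $H=P\cong\PGL(2,p)$\\ \hline
(E) & $\PSL(2,11)$; $A_7$; $M_{11}$; $M_{22}$; $M_{23}$ & $H=P$ has index $11$; $15$; $11$; $77$; $23$\\ \hline
\end{tabular}
\caption{Subgroups of plain index.}
\label{tab:T}
\end{table}

We prove this in Sections \ref{ss:alt}--\ref{ss:rest}, taking a maximal subgroup $P\ge H$ from Lemma \ref{lem:LS}. Note that $21$ is of type (b), and $35=\lcm\big(\binom71,\binom73\big)$ is of type (c).

\subsection{$T=A_c$, $c\ge9$}
\label{ss:alt}

Here $P$ is the stabilizer of a $k$-subset. Since $n$ has no divisor of type (c), it determines $k$. Also $c\ge10$, as the odd numbers $\binom9k$ with $0<k<9$ are divisible by $9$.

Suppose $H\ne P$. Since $|P:H|$ is odd, $H$ does not contain $A_e$ for some $e\in\{k,c-k\}$. Then $n$ is divisible by $\binom ck t$, where $t$ is the index of a maximal subgroup of $A_e$ containing $H\cap A_e$. By Lemma \ref{lem:LS} and the subgroup structure of $A_e$ for $e\le8$, we have $t=\binom ei$ for some $i$, or $(e,t)=(4,3)$, $(7,15)$, $(8,15)$ or $(8,35)$.

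If $t=\binom ei$, then $n$ is divisible by the multinomial coefficient with parts $i$, $e-i$, $c-e$. This coefficient is odd, so the three parts are distinct. The two smallest, say $j$ and $j'$, are less than $c/2$. Thus $n$ has the divisor $\lcm\big(\binom cj,\binom c{j'}\big)$ of type (c). If $(e,t)=(4,3)$, then $n$ has a divisor of type (e). Also $t\ne35$.

In the two remaining cases $H\cap A_e$ has index exactly $15$, since otherwise $21\mid n$. Its normalizer in $S_e$ has index $30$. As $c-e\ge2$, the group $P$ induces $S_e$ on the $e$-set, and $H$ induces a subgroup of odd index normalizing $H\cap A_e$. This is a contradiction, so (A) holds.

\subsection{$T$ of Lie type in characteristic $2$}

Since $H$ contains a Sylow $2$-subgroup, $O^{2'}(Q)\le H\le Q$ for some proper parabolic subgroup $Q$ \cite[Theorem 2.6.7]{GLS}.

Suppose that $T$ is exceptional and not $\Sz(q)$. The order formulae show that the index of each maximal parabolic subgroup is divisible by $q^4+q^2+1$ or by a square greater than $1$. (The second alternative is needed only for ${}^2F_4(q)'$ and for the parabolic subgroup of $E_7(q)$ of type $E_6$.) The number $q^4+q^2+1$ is divisible by $3$ and by a prime congruent to $1$ modulo $3$. So this case does not occur. The group $\Sz(q)$ is as in (B).

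For $T=\PSL(d,q)$, in any characteristic, we note the following:
\begin{equation}
\label{eq:flag}
\text{the index of a non-maximal proper parabolic subgroup does not divide $n$.}
\end{equation}
Indeed, this index is a multiple of the number of flags with two terms, of dimensions $j<k$ say. That number is of type (d) if $j+k=d$, and is a multiple of a number of type (c) otherwise. So $Q=P$ and (B) holds. Two maximal parabolic subgroups whose indices divide $n$ have equal index, by (c), and so are conjugate in $\Aut(T)$.

Now let $T$ preserve a form. By the standard formulae for $N_k$, the number $(q+1)^2$ divides $N_k$ when $k\ge2$ in the unitary case, when $k\ge3$ in the symplectic case, and when $k\ge4$ in the orthogonal case. It also divides the size of each family of maximal singular subspaces for $\Omega^+(2d,q)$, $d\ge4$. No proper parabolic subgroup of $\Omega^+(8,q)$ has square-free index.

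For the remaining values of $k$ the numbers $N_k$ are distinct, except that $N_1=N_2$ for $\Sp(4,q)$. In that group the two classes of maximal parabolic subgroups are fused in $\Aut(T)$, and $(q+1)^2$ divides the index of a Borel subgroup. By (c) it follows that $Q=P$, and that $n$ determines $P$ up to conjugacy in $\Aut(T)$. Finally, $P/O^{2'}(P)$ is cyclic of order dividing $q^2-1$, and this order divides $q-1$ unless $q+1$ divides $|T:P|$. As $n$ is square-free, (B) holds.

\subsection{$T=\PSL(d,q)$, $d\ge3$, $q$ odd}

Let $V=\F_q^d$ have characteristic $p$, and let $P$ be the stabilizer of a $k$-space $x$. As above, $n$ determines $P$ up to conjugacy in $\Aut(T)$. Since $\gauss dk\equiv\binom dk\pmod2$, we have $k\ne d-k$. We work with preimages in $\SL(d,q)$.

Let $R\cong{\rm Hom}(V/x,x)$ be the unipotent radical of $P$. If $R\not\le H$, then $R\cap H$ has index $p$ in $R$. By trace duality, $H$ then fixes a nonzero map $f\in{\rm Hom}(x,V/x)$ up to a scalar. As $k\ne d-k$, the kernel or the image of $f$ is a nonzero proper subspace of $x$ or $V/x$, respectively. This contradicts \eqref{eq:flag}. So $R\le H$.

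If $H$ contains both factors $\SL(k,q)$ and $\SL(d-k,q)$ of a Levi subgroup, then (B) holds. Suppose that $H$ does not contain the factor $\SL(e,q)$. The index of $H\cap\SL(e,q)$ in this factor divides $|P:H|$. If $e\ge3$, then by Lemma \ref{lem:LS} this index is divisible by that of a maximal parabolic subgroup of $\SL(e,q)$, contrary to \eqref{eq:flag}. So $e=2$, and by duality we may assume $k=2$.

Now $H$ is the preimage of a subgroup of odd index in $\GL(x)$ not containing $\SL(x)$. Its image in $\PGL(2,q)$ does not contain $\PSL(2,q)$, and has odd square-free index. By Dickson's list, $q=p$ and one of the following holds for this image.
\begin{itemize}
\item It lies in $D_{2(p-1)}$, with $p\equiv1\pmod4$. Then $n$ is divisible by $\gauss d2\binom{p+1}2$, which is of type (f).
\item It lies in $D_{2(p+1)}$, with $p\equiv3\pmod4$. Then $p(p-1)/2$ divides $n$, so $p=3$ by (b).
\item It is $S_4$, with $p\equiv\pm3\pmod8$ and $p\ge5$. Then $p(p^2-1)/24$ divides $n$. By (b) we have $p=5$ or $13$, and $p=13$ gives $91\mid n$.
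\end{itemize}
So the image is $D_8$ with $p=3$, or $S_4$ with $p=5$. As $p-1$ is a power of $2$, the group $H$ is the full preimage, and (C) holds.

\subsection{The remaining cases}
\label{ss:rest}

Let $T=\PSL(2,p)$ with $p\ge11$. Then $p$ divides $|T:P|$, so by (b) the number $(p-1)/2$ divides $|H|$. Hence either $H=P\cong D_{p-1}$, or $p\in\{11,13,61\}$ and $|T:P|=11$, $91$ or $1891$, respectively. The last two are of type (g), and for $p=11$ we have $H=P$.

Let $T=\PSL(2,p^2)$ and $P\cong\PGL(2,p)$. Then $p$ divides $|T:P|$, so $H$ contains a Sylow $p$-subgroup of $P$ as well as a Sylow $2$-subgroup. Hence $H=P$.

The proper subgroups of odd index in $A_7$ have index $7$, $15$, $21$, $35$, $105$ or $315$. Only $7$ and $15$ can divide $n$, and not both. For the sporadic groups, each index in Lemma \ref{lem:LS}(iv) other than $11$, $23$ and $77$ has a divisor of type (b) or (g). In these three cases $H\ne P$ would make $|T:H|$ divisible by $55$, $21$ or $253$, which are of type (b). This proves Lemma \ref{lem:subgroups}.

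\subsection{Reversing an edge}

Two properties of the groups in Table \ref{tab:T} will be needed. The group $\Out(T)$ is supersolvable, and the $\Aut(T)$-class of $H$ is the union of at most two $T$-classes.

\begin{lemma}
\label{lem:reverse}
Let $\Si$ be as in Theorem \ref{thm:structure}, let $\{\a,\b\}$ be an edge, and let $T$ be a nonabelian simple normal subgroup of $G=\Aut^+(\Si)$. Put
\[
H=T_\a,\quad H'=T_\b,\quad M=N_T(H),\quad M'=N_T(H').
\]
Let $O$ be the $T$-orbit of $(H,H')$ under conjugation, and let $A$ be the group of automorphisms of $T$ preserving the $T$-classes of both $H$ and $H'$. Then the following hold:
\begin{itemize}
\item[\rm(a)] $M/H$ is cyclic and $M=H(M\cap M')$;
\item[\rm(b)] $O$ has at most two images under $A$, and only one if $H\ne M$;
\item[\rm(c)] some $\theta\in\Aut(T)$ interchanges $H$ and $H'$, and satisfies $\theta(h)h\in H\cap H'$ for all $h\in M\cap M'$.
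\end{itemize}
\end{lemma}

\begin{proof}
Let $P,P'$ be as in Lemma \ref{lem:subgroups}. In row (C) we have $M=H$ and $P=N_T(O_p(H))$. In the other rows $M=P$. So $M/H$ is cyclic and $G_\a$ normalizes $P$, and similarly for $\b$. As $G=\la G_\a,G_\b\ra$ and $T$ is simple, $P\ne P'$.

Since $M/H$ is cyclic, $G_\a$ normalizes $H(H'\cap M)$. The orbit of $\a$ under this group lies in $\Si(\b)$. So Lemma \ref{lem:twin}, applied at both ends of the edge, gives
\begin{equation}
\label{eq:linked}
H'\cap M=H\cap H'=H\cap M'.
\end{equation}
If $H=M$ and $H'=M'$, then (a) is trivial and (c) asks only for an automorphism interchanging $H$ and $H'$. In that case (b) and (c) both hold if some automorphism interchanges the two classes (which may be equal), and $O$ is distinguished by its length from the other $T$-orbits to which automorphisms could send it or its transpose. We call this the \emph{length argument}.

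\smallskip
\emph{Rows (A) and (E).} In row (A), $|\Out(T)|=2$, and any two $k$-subsets are interchanged by an element of $S_c$. In row (E) the length argument applies. The $H$-orbits on the class of $H'$ have lengths $1,|T:H|-1$; or $1,16,60$ for $M_{22}$; or $5,6$ and $7,8$ for two different classes in $\PSL(2,11)$ and $A_7$.

\smallskip
\emph{Row (D).} Here $A$ contains $T$ with index $2$, which gives (b). For $\PSL(2,p)$, the groups $H,H'$ are the stabilizers of two pairs of points of the projective line. Any two pairs are interchanged by an element of $\PGL(2,p)$.

For $T=\PSL(2,p^2)\cong\Omega^-(4,p)$, they are the stabilizers of two nonsingular $1$-spaces $\la u\ra,\la w\ra$. Let $Q$ be the quadratic form and $\nu=Q(w)/Q(u)$. The map $u\mapsto w$, $w\mapsto\nu u$ is a similarity of $\la u,w\ra$ with multiplier $\nu$. The forms $Q$ and $\nu Q$ are isometric, so by Witt's theorem it extends to a similarity of the whole space. This induces $\theta$.

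\smallskip
\emph{Row (B).} For $\Sz(q)$, the group is $2$-transitive on the conjugates of $P$. An involution interchanging $P$ and $P'$ inverts the cyclic group $P\cap P'$, which supplements $O^{2'}(P)$ in $P$. With \eqref{eq:linked} this gives all the assertions.

Let $T$ be classical, and let $P,P'$ be the stabilizers of subspaces $x,y$. The $T$-orbits on such pairs are indexed by double cosets in the Weyl group. Hence $A$ permutes them through a group of diagram symmetries, which has order at most $2$, and fixes the orbit of opposite pairs. Choose a basis, hyperbolic if a form is present, in which both $x$ and $y$ are spanned by basis vectors.

Suppose first that $H=P$ and $H'=P'$. If $\dim x=\dim y$, then a permutation of the basis interchanges $x$ and $y$, and it can be chosen to preserve the form. If $T$ is linear and $\dim x+\dim y=d$, compose a permutation of the basis with the inverse-transpose automorphism. The only other case is a point and a line for $\Sp(4,q)$, where the length argument applies.

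Suppose next that $H\ne P$, the case $H'\ne P'$ being symmetric. Let $t$ generate $\F_q^\times$. An element of $P$ with determinant $t$ on $x$ generates $P/H$, and an element of $P'$ with determinant $1$ on $y$ lies in $H'$. We claim that $P$ and $P'$ are opposite. If not, we find a diagonal element of $H'\cap P$ outside $H$, contrary to \eqref{eq:linked}.
\begin{itemize}
\item In the linear case, $y$ is neither $x$ nor a complement to $x$. So there are two basis vectors of which exactly one lies in $x$, and both or neither lie in $y$. Multiply them by $t$ and $t^{-1}$.
\item In the presence of a form, $q$ is even. Use the elements $e_i\mapsto t^{v_i}e_i$, $f_i\mapsto t^{-v_i}f_i$, where $e_i,f_i$ are the hyperbolic pairs and $v$ is an integer vector. Their determinants on $x$ and $y$ are $t^{\lambda\cdot v}$ and $t^{\mu\cdot v}$, for nonzero vectors $\lambda,\mu$ with entries $0,\pm1$. Since $\lambda\ne\pm\mu$, we can choose $v$ with $\mu\cdot v=0$ and $\lambda\cdot v\in\{1,2\}$. Both $t$ and $t^2$ generate $\F_q^\times$.
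\end{itemize}
So $P\cap P'$ is a common Levi subgroup, which gives (a) and (b). By \eqref{eq:linked}, $|P:H|=|P':H'|$. Let $\theta$ be the inverse-transpose automorphism in the linear case. Otherwise let it be induced by the isometry interchanging $e_i$ and $f_i$ for all $i$. Then $\theta$ interchanges $P$ and $P'$, and hence $H$ and $H'$. On $P\cap P'$ it inverts the determinant on $x$, up to the field conjugation in the unitary case. That conjugation acts trivially on $P/H$, whose order divides $q-1$. Together with \eqref{eq:linked} this gives (c).

\smallskip
\emph{Row (C).} Suppose that $H$ is as in row (C), with $P$ the stabilizer of the $2$-space $x$. Then $P'$ is the stabilizer of a subspace $y\ne x$ of dimension $2$ or $d-2$. The group $H'$ is either $P'$ or as in row (C). It contains the kernel of the action of $P'$ on $y$ if $\dim y=2$, and on $V/y$ otherwise.

The set $\a^P$ has size $p$ and is $G_\a$-invariant. A transvection in $P$ acting nontrivially on $x$ is transitive on $\a^P$. By Lemma \ref{lem:twin}, no such transvection lies in $H'$. But $H'$ contains one in each of the following cases:
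\begin{itemize}
\item $\dim y=2$: take the axis to contain $y$ but not $x$, and the centre in $x$;
\item $\dim y=d-2$ and $x\cap y\ne0$: take the centre in $x\cap y$ and an axis not containing $x$;
\item $V=x\oplus y$ and $H'=P'$: take a transvection in $\SL(x)$.
\end{itemize}
Hence $V=x\oplus y$ and $H'$ is also as in row (C). Now $P\cap P'$ induces $S_p$ on both $[P:H]$ and $[P':H']$, in equivalent actions. So there are two $T$-orbits lying over opposite pairs, with lengths in the ratio $1:(p-1)$. The length argument completes the proof.
\end{proof}

\section{General case}
\label{sec:general}

Let $\Si$ be as in Theorem \ref{thm:structure}, with parts $U,W$ and $G=\Aut^+(\Si)$. Fix an edge $\{\a,\b\}$ with $\a\in U$. By Lemma \ref{lem:fitting},
\[
N:=F^*(G)=C\times T_1\times\dots\times T_s .
\]
Let $H_i,H_i',M_i,M_i',O_i,\theta_i$ be given by Lemma \ref{lem:reverse} for $T_i$. Let $T_0$ be the product of those $T_i$ for which $H_i=M_i$, or equivalently $H_i'=M_i'$.

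\subsection{The quotient}

Let $X_i$ and $Y_i$ be the $T_i$-classes of $H_i$ and $H_i'$. The subgroups $(T_i)_\g$ with $\g\in U$ fall into at most two $T_i$-classes, and the number of classes divides the odd number $|U|$. So $G$ preserves $X_i$, and likewise $Y_i$. Put $X=\prod X_i$ and $Y=\prod Y_i$. Sending a vertex $\g$ to $((T_i)_\g)_i$ defines $G$-equivariant maps $U\to X$ and $W\to Y$, and $N$ is transitive on $X$ and on $Y$.

Write $F_x$ for the block of vertices with image $x$. Call $(x,y)\in X\times Y$ \emph{adjacent} if some edge joins $F_x$ and $F_y$. By Lemma \ref{lem:reverse}(b), we have:
\begin{quote}
($*$)\quad An element of odd order in $G$ fixes the $T_i$-orbit of $(x_i,y_i)$, for each $i$ and each adjacent pair $(x,y)$. If $T_i\not\le T_0$, then this orbit is $O_i$.
\end{quote}

From now on let $x,y$ be the images of $\a,\b$. Then $N_x=C\times\prod M_i$, and $\prod H_i$ acts trivially on $F_x$. In particular, $(T_0)_x$ acts trivially on $F_x$, and $(T_0)_y$ on $F_y$.

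\subsection{The subgraph between two blocks}

\begin{lemma}
\label{lem:blocks}
The group $C$ is regular on $F_x$ and on $F_y$. Every element of $N_{x,y}$ acts on $F_x\cup F_y$ in the same way as some element of $C$.
\end{lemma}

\begin{proof}
The group $N_x/\prod H_i$ is a product of cyclic normal subgroups of $G_x/\prod H_i$. Also $G_x/N_x\cong G/N$ embeds in $\Aut(C)\times\prod\Out(T_i)$. So $G_x$ induces a transitive supersolvable group on $F_x$. By Lemma \ref{lem:super}, this group has a regular cyclic normal Hall subgroup $Z_x$. The group induced by $N_x$ lies in $Z_x$, because the prime divisors of its order divide $n$.

As $N$ is transitive on $X$, each element of $Z_x$ extends uniquely to a permutation of $U$ commuting with $N$. These permutations form a cyclic group $Z_U$, which induces the corresponding Hall subgroup on every block of $U$. Define $Z_W$ in the same way. For an adjacent pair $(x',y')$, put
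\[
D(x',y')=\{(z,z')\in Z_U\times Z_W \mid \text{some $g\in G_{x',y'}$ induces $z$ on $F_{x'}$ and $z'$ on $F_{y'}$}\}.
\]
Here $g$ can always be chosen of odd order.

\emph{First, $D=D(x,y)$ projects onto both factors.} Any $z\in Z_x$ is induced by an element $g\in G_x$ of odd order. By ($*$), $g\in G_{x,y}N_x$. By Lemma \ref{lem:reverse}(a), $N_x=N_{x,y}\prod H_i$. So $z$ is induced by an element of $G_{x,y}$. Now $D$ is the normal Hall subgroup, for the primes dividing $n$, of the group induced by $G_{x,y}$ on $F_x\cup F_y$. Hence $D$ projects onto $Z_U$, and by symmetry onto $Z_W$.

\emph{Second, $D$ is the graph of an isomorphism $Z_U\to Z_W$.} The elements $z$ with $(z,1)\in D$ form a subgroup of the cyclic group $Z_x$, which is therefore normalized by $G_\a$. They are induced by elements of $G_\b$, so the orbit of $\a$ under this subgroup lies in $\Si(\b)$. By Lemma \ref{lem:twin} the subgroup is trivial. The same holds with the parts interchanged.

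\emph{Third, $D(x',y')=D$ for every adjacent pair.} The group $D(x',y')$ depends only on the $N$-orbit of $(x',y')$. By ($*$), we may thus assume $x'=x$ and $y'=y^u$ with $u\in T_0$. Let $g\in G_{x,y}$ have odd order and induce $(z,z')\in D$. By ($*$) again, there is $t\in T_0$ with $gt\in G_{x,y'}$. Then $t$ fixes $x$, so $gt$ induces $z$ on $F_x$. For $\delta\in F_y$ we have
\[
(\delta^u)^{gt}=\delta^{z'u^gt}=\delta^{z'u}=(\delta^u)^{z'}.
\]
The middle equality holds because $u^gt$ and $u$ are elements of $T_0$ sending $y$ to $y'$. So $D\le D(x',y')$, and the two groups have the same order.

It follows that $D$, acting on $U\cup W$, maps edges to edges. Hence $D\le G$. As $D$ centralizes $N=F^*(G)$, we get $D\le Z(N)=C$. But $D$ is regular on each block, while $C$ is semiregular and fixes each block. So $C=D$. Finally, an element of $N_{x,y}$ induces elements of $Z_x$ and $Z_y$, and so acts on $F_x\cup F_y$ as an element of $D$.
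\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Lemmas \ref{lem:subgroups} and \ref{lem:blocks}, $N$ is transitive on both parts and has the stated form. It remains to find an automorphism interchanging $\a$ and $\b$.

Let $L=\prod(M_i\cap M_i')$. For $h\in L$, let $\chi(h)$ be the element of $C$ acting as $h$ does on $F_x\cup F_y$. Then $\chi$ is a homomorphism, and $J=\{h\chi(h)^{-1}\mid h\in L\}$ is a subgroup of $N$. By Lemma \ref{lem:reverse}(a) and its image under $\theta_i$,
\[
N_\a=J\prod H_i,\qquad N_\b=J\prod H_i' .
\]
Let $\theta$ be the automorphism of $N$ which inverts $C$ and acts as $\theta_i$ on $T_i$. By Lemma \ref{lem:reverse}(c), $\theta$ normalizes $L$ and $\chi(\theta(h))=\chi(h)^{-1}$ for $h\in L$. So $\theta$ normalizes $J$, and interchanges $N_\a$ and $N_\b$. Therefore
\[
\rho:\quad \a^g\mapsto\b^{\theta(g)},\qquad \b^g\mapsto\a^{\theta(g)}\qquad(g\in N)
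\]
is a well-defined permutation of $U\cup W$. It interchanges $\a$ and $\b$, and it normalizes $N$.

By ($*$) and Lemma \ref{lem:blocks}, every $N$-orbit of edges contains an edge $\{\a,\b^{tc}\}$ with $t\in T_0$ and $c\in C$. Its image under $\rho$ is $\{\a^{\theta(t)c^{-1}},\b\}$. This is in the $C$-orbit of $\{\a^{\theta(t)},\b^c\}$.

The map $(K,K')\mapsto(\theta_i(K'),\theta_i(K))$ permutes the $T_i$-orbits on $X_i\times Y_i$ and fixes $O_i$. Since $\theta_i$ normalizes the group $A$ of Lemma \ref{lem:reverse}, this map preserves the set of images of $O_i$ under $A$. There are at most two such images, so it fixes each of them. Applying this to the adjacent pair $(x,y^t)$, we obtain $u\in T_0$ with
\[
(x^{\theta(t)u},y^u)=(x,y^t).
\]
As $(T_0)_x$ fixes $\a$ and $(T_0)_y$ fixes $\b$, we have $\a^{\theta(t)u}=\a$ and $\b^u=\b^t$. So $u$ maps $\{\a^{\theta(t)},\b^c\}$ to the edge $\{\a,\b^{tc}\}$. Hence $\rho$ maps edges to edges, and $\Si$ is symmetric.
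\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n$ has a divisor in Table \ref{tab:m}, then Lemmas \ref{lem:blowup}, \ref{lem:families} and \ref{lem:sporadic} give a connected semisymmetric graph of order $2n$.

Suppose that $n$ has no such divisor. By rows (a) and (b), either $n$ is plain, or $n\in\{2,6,8\}$, or $n$ is the square of a prime. In the first case there is no semisymmetric graph of order $2n$, by Theorem \ref{thm:structure} and Lemma \ref{lem:blowup}. In the other cases there is none by Folkman's theorem \cite{Folkman}, which excludes all orders less than $20$ and all orders $2p^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Apart from $O(\sqrt x)$ exceptions, we are counting the $n\le x$ with $\gcd(n,\phi(n))=1$ that have no divisor of types (c)--(g). Erd\H{o}s \cite{Erdos} proved that the number of $n\le x$ with $\gcd(n,\phi(n))=1$ is $(e^{-\gamma}+o(1))x/\log\log\log x$. We show that only $o(x/\log\log\log x)$ of these have such a divisor.

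Put $y=(\log\log x)^{1/2}$. If $\gcd(n,\phi(n))=1$ and a prime $\ell\le y$ divides $n$, then $n$ has no prime factor congruent to $1$ modulo $\ell$. Uniformly in $\ell$, the reciprocals of the primes $p\le x$ with $p\equiv1\pmod\ell$ sum to $(\log\log x)/(\ell-1)+O(1)$ \cite{Pomerance}. By Brun's sieve, the number of such $n\le x$ for all $\ell\le y$ together is $O(xye^{-y})$.

For the remaining $n$, any divisor $m$ of types (c)--(g) exceeds $y$. In rows (c)--(f), the parameter $c$, $q$ or $p$, or the size of the underlying set, is $O(\sqrt m)$. The other parameters are $O(\log m)$, once $k$-subsets are replaced by their complements where necessary. So there are $O(z^{2/3})$ numbers of these types up to $z$, and the reciprocals of those exceeding $y$ sum to $O(y^{-1/3})$. Thus $O(xy^{-1/3})$ further values of $n$ are removed. Both error terms are $o(x/\log\log\log x)$.
\end{proof}

\begin{thebibliography}{99}

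\bibitem{CV}
M. Conder and G. Verret, Edge-transitive graphs of small order and the answer to a question by Folkman, \emph{Algebr. Comb.} 2 (2019), 1275--1284.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DMMN}
E. Dobson, A. Malni\v{c}, D. Maru\v{s}i\v{c} and L. A. Nowitz, Minimal normal subgroups of transitive permutation groups of square-free degree, \emph{Discrete Math.} 307 (2007), 373--385.

\bibitem{DuXu}
S. F. Du and M. Y. Xu, A classification of semisymmetric graphs of order $2pq$, \emph{Comm. Algebra} 28 (2000), 2685--2715.

\bibitem{Erdos}
P. Erd\H{o}s, Some asymptotic formulas in number theory, \emph{J. Indian Math. Soc.} 12 (1948), 75--78.

\bibitem{FFXZ}
T. Fang, X. G. Fang, B. Xia and S. Zhou, Vertex-imprimitive symmetric graphs with exactly one edge between any two distinct blocks, arXiv:1605.03530.

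\bibitem{Folkman}
J. Folkman, Regular line-symmetric graphs, \emph{J. Combin. Theory} 3 (1967), 215--232.

\bibitem{GP}
A. Gardiner and C. E. Praeger, A geometrical approach to imprimitive graphs, \emph{Proc. London Math. Soc.} 71 (1995), 524--546.

\bibitem{GLS}
D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{II}
M. E. Iofinova and A. A. Ivanov, Biprimitive cubic graphs (Russian), in: \emph{Investigations in the Algebraic Theory of Combinatorial Objects}, Moscow, 1985, 123--134.

\bibitem{Ivanov}
A. V. Ivanov, On edge but not vertex transitive regular graphs, \emph{Ann. Discrete Math.} 34 (1987), 273--286.

\bibitem{LLW}
C. H. Li, Z. P. Lu and G. X. Wang, On edge-transitive graphs of square-free order, \emph{Electron. J. Combin.} 22(3) (2015), P3.25.

\bibitem{LiSeress}
C. H. Li and \'A. Seress, The primitive permutation groups of squarefree degree, \emph{Bull. London Math. Soc.} 35 (2003), 635--644.

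\bibitem{LiebeckSaxl}
M. W. Liebeck and J. Saxl, The primitive permutation groups of odd degree, \emph{J. London Math. Soc.} 31 (1985), 250--264.

\bibitem{Pomerance}
C. Pomerance, On the distribution of amicable numbers, \emph{J. Reine Angew. Math.} 293/294 (1977), 217--222.

\bibitem{RD}
C. M. Roney-Dougal, The primitive permutation groups of degree less than 2500, \emph{J. Algebra} 292 (2005), 154--183.

\bibitem{Wilson}
S. Wilson, A worthy family of semisymmetric graphs, \emph{Discrete Math.} 271 (2003), 283--294.

\end{thebibliography}

\end{document}
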